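\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}

\begin{document}
\title{Non-isotropic distances in Falconer's lattice example, by induction on scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K\subset\R^d$ be a smooth symmetric convex body with non-vanishing curvature, and let $S=\bigcap S_i$ be Falconer's lattice set of dimension $s\ge d/2$. A theorem of Iosevich and Rudnev says that the $K$-distance set of $S$ has positive measure for $d\ge4$, with a logarithmic loss for $d=3$. Their argument rests on a second moment bound for lattice points in thin shells. We prove this bound in about a page, from the Poisson formula and an induction on scales, and remove the logarithm.

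We also show that the bound does not by itself carry over from the sets $S_i$ to their intersection, and we supply this missing step.
\end{abstract}

\noindent{\bf Keywords:} distance sets, lattice points in thin shells, induction on scales\\
{\bf AMS subject classification} 42B, 11P21

\subsection*{1. Introduction}

Falconer \cite{Fa} conjectured that a compact subset of $\R^d$ of Hausdorff dimension greater than $d/2$ determines a set of Euclidean distances of positive measure. A proof has recently been given by OpenAI \cite{OA}; see also \cite{BIY}. That theorem does not cover the critical dimension $d/2$.

The threshold comes from the following example. Let $B$ be the closed unit ball. Take integers $q_i\ge2$ with $\log q_{i+1}/\log q_i\to\infty$, for instance $q_1=2$ and $q_{i+1}>q_i^i$. Let $S_i$ be the union of the closed balls of radius $r_i=q_i^{-d/s}$ about the points of $q_i^{-1}\Z^d\cap B$. Then $S=\bigcap S_i$ has dimension $s$, and its Euclidean distance set is null when $s<d/2$.

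Throughout, $K$ is a symmetric convex body whose boundary is smooth and has nowhere vanishing Gaussian curvature. Finitely many derivatives will suffice. We write $|\cdot|_K$ for its norm and $\Delta_K(S)=\{|x-y|_K:x,y\in S\}$. The dual body $K^*$, with norm $|\xi|_{K^*}=\sup_{x\in K}x\cdot\xi$, satisfies the same hypotheses, and $K^{**}=K$. We prove the main theorem of Iosevich and Rudnev \cite{IR} in the following form.

\begin{theorem} Let $d\ge3$ and $d/2\le s<d$.
\begin{enumerate}
\item[(i)] The measures $|\Delta_K(S_i)|$ are bounded away from zero.
\item[(ii)] If $d\ge4$, then $|\Delta_K(S)|>0$.
\item[(iii)] If $d=3$, then $|\Delta_K(S)|>0$ for $s>3/2$. The same holds for the radii $r_i=q_{i-1}^Cq_i^{-2}$, where $q_0=1$ and $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

The three-dimensional assertion of \cite{IR} is a count of distances which gives $|\Delta_K(S_i)|\gtrsim\log^{-2}q_i$. Corollary 1 below and part (i) remove this loss. The factor $q_{i-1}^C$ in (iii) is always $q_i^{o(1)}$, and is less than $\log q_i$ if the sequence grows fast enough.

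Following M\"uller \cite{Mu} and Iosevich, Sawyer and Seeger \cite{ISS}, the proof in \cite{IR} goes back and forth between a distance measure and the lattice point discrepancy. It needs two-term Bessel asymptotics, Landau's pointwise estimate and a nonlinear bootstrap. We keep the distance measure and the duality between $K$ and $K^*$, but do without the discrepancy. We blur the lattice at scale $\kappa/q$ instead of $1/q$, with $\kappa$ a large constant. Then
\begin{itemize}
\item the Poisson formula bounds the variance of the distance measure by counts of nearly equal $K^*$-distances at smaller scales, and gains $\kappa^{1-d}$;
\item positivity bounds the count of nearly equal $K$-distances by the second moment of the distance measure, and loses only $\kappa$.
\end{itemize}
For $d\ge3$ this closes an induction. Duality and monotonicity were combined in a similar way by Robert and Sargos \cite{RS} and by Huang \cite{Hu}, who bounds counts of this type up to a power of a logarithm.

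This argument occupies Sections 2--4, and replaces all of the proof in \cite{IR} except its last step. That step infers (ii) directly from (i). The inference is not valid: with radii $q_i^{-2}/20$, part (i) remains true and part (ii) is false (Remark R2). Sections 5 and 6 repair it. They have no counterpart in \cite{IR}, and I know of no earlier proof of this step. Section 6, the longest, is needed only to reach the exact radii $q_i^{-2}$.

Constants in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on $K$ and on fixed cutoff functions. We write $|x|$ for the Euclidean norm, $\|x\|$ for the distance to the nearest integer point, and $e(t)=e^{2\pi it}$.

\subsection*{2. Distance measure and close pairs}

Let $\phi$ be a real Schwartz function with $\int\phi=1$ and $\hat\phi$ compactly supported, and put $\phi_\delta=\delta^{-d}\phi(\cdot/\delta)$. Let $\sigma$ be the surface measure on $\partial K$, and $w$ a smooth function there. Our distance measure has density
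\[
\nu(t)=\int_{\partial K}\sum_{a\in\Z^d}\phi_\delta(tx-a)\,w(x)\,d\sigma(x).
\]
For $q>0$, let $P_K(q)$ be the number of pairs $a,b\in\Z^d$ with
\[
q\le|a|_K,|b|_K\le2q,\qquad \big||a|_K-|b|_K\big|\le1/q.
\]

\begin{theorem} For $d\ge3$ and all $q>0$, we have $P_K(q)\lesssim q^{2d-2}$.
\end{theorem}

\begin{corollary} For $d\ge3$ and large $q$, the norms $|a|_K$ with $a\in\Z^d\cap qK$ include $\gtrsim q^2$ numbers which are $1/q$-separated.
\end{corollary}

\noindent{\bf Proof of Corollary 1 and Theorem 1(i)} Take Theorem 2 for granted, and cut $[q/2,q]$ into intervals of length $1/q$. They contain the norms of $\approx q^d$ lattice points. By Cauchy--Schwarz, $\gtrsim q^{2d}/P_K(q/2)\gtrsim q^2$ intervals are occupied. Keeping every other occupied interval gives the corollary.

Apply it with $q=cq_i$, where $cK\subset B$, and divide by $q_i$. We obtain $\gtrsim q_i^2$ distances, separated by $\gtrsim q_i^{-2}$. Each is the centre of an interval of length $\gtrsim q_i^{-2}$ contained in $\Delta_K(S_i)$. $\Box$

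\subsection*{3. Poisson summation}

We need only the leading term of the stationary phase formula \cite[Section 7.7]{Ho}. For some $N=N(d)$ and all $\xi\ne0$,
\begin{equation}\label{sp}
\int_{\partial K}e(x\cdot\xi)\,w\,d\sigma=|\xi|^{-\frac{d-1}2}\sum_\pm c_\pm\Big(\frac{\xi}{|\xi|}\Big)e(\pm|\xi|_{K^*})+O\big(\|w\|_{C^N}|\xi|^{-\frac{d+1}2}\big),
\end{equation}
with $|c_\pm|\lesssim\sup|w|$. We also use the fact that, for real $\lambda_k$ and $|c_k|\le1$,
\begin{equation}\label{mv}
\frac1q\int_{-3q}^{3q}\Big|\sum_kc_ke(t\lambda_k)\Big|^2dt\lesssim\#\{(k,l):|\lambda_k-\lambda_l|\le1/q\}.
\end{equation}
To see this, majorize the indicator of $[-3,3]$ by a non-negative Schwartz function with Fourier support in $[-1,1]$, and expand the square.

\begin{lemma} Let $q\ge1$ and $\delta=\kappa/q$, where $\kappa\ge\kappa_0(K,\phi)$. If $P_{K^*}(R)\le{\cal M}R^{2d-2}$ for all $R\le q/2$, with ${\cal M}\ge1$, then
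\[
\frac1q\int_{q/2}^{3q}\Big|\nu(t)-\int w\,d\sigma\Big|^2dt\lesssim{\cal M}\kappa^{1-d}\|w\|_{C^N}^2 .
\]
\end{lemma}
{\bf Proof} Let $\|w\|_{C^N}=1$. By the Poisson formula,
\[
\nu(t)-\int w\,d\sigma=\sum_{k\ne0}\hat\phi(\delta k)\int_{\partial K}e(tk\cdot x)\,w\,d\sigma .
\]
Only frequencies with $|k|_{K^*}\lesssim q/\kappa$ occur, so $|k|_{K^*}\le q/2$ if $\kappa_0$ is large. Insert (\ref{sp}). The remainders add up to
\[
O\big(q^{-\frac{d+1}2}(q/\kappa)^{\frac{d-1}2}\big)=O\big(\kappa^{-\frac{d-1}2}\big).
\]
Split the main terms into dyadic blocks $R\le|k|_{K^*}<2R$. Since $1/q\le1/R$, inequality (\ref{mv}) bounds the root mean square of a block by a constant times
\[
(qR)^{-\frac{d-1}2}P_{K^*}(R)^{1/2}\le{\cal M}^{1/2}(R/q)^{\frac{d-1}2}.
\]
Now sum over the dyadic $R\lesssim q/\kappa$. $\Box$

\subsection*{4. Proof of Theorem 2}

Take $w=1$, and take $\phi\ge0$ strictly positive on $B$. Let $q\ge\kappa$ and $\delta=\kappa/q$. Suppose that $q\le|a|_K\le2q$ and $|t-|a|_K|\le c\delta$, with $c$ small. Then $|tx-a|\le\delta$ on a part of $\partial K$ of area $\approx(\delta/q)^{d-1}$, so $a$ contributes $\gtrsim\delta^{-1}q^{1-d}$ to $\nu(t)$. If $\kappa\ge1/c$, both members of a pair counted by $P_K(q)$ do so on a common interval of length $c\delta$. Hence
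\[
\int_{q/2}^{3q}\nu^2dt\gtrsim\delta^{-1}q^{2-2d}P_K(q).
\]
Under the hypothesis of Lemma 1, it follows that
\begin{equation}\label{rec}
P_K(q)\le C\big(\kappa+{\cal M}\kappa^{2-d}\big)q^{2d-2},
\end{equation}
with $C$ independent of $\kappa$ and ${\cal M}$. The same holds with $K$ and $K^*$ exchanged.

Fix a large $\kappa$ with $C\kappa^{2-d}\le1/2$. Then fix ${\cal M}\ge2C\kappa$ so large that
\[
P_K(q),\ P_{K^*}(q)\le{\cal M}q^{2d-2}
\]
for $q\le\kappa$. If these two bounds hold for $q\le2^n\kappa$, then by (\ref{rec}) they hold for $q\le2^{n+1}\kappa$. $\Box$

\medskip\noindent{\it Remark R1} For $d=3$ the mean square discrepancy of the ball really does contain a logarithm (see \cite{ISS}), which is one reason to avoid that quantity. For $d=2$ the gain and the loss in (\ref{rec}) cancel, and indeed $P_B(q)\approx q^2\log q$.

\subsection*{5. Passage to the intersection}

{\it Remark R2} Take $K=B$ and $r_i=q_i^{-2}/20$. The proof of Theorem 1(i) still applies. On the other hand, each $t\in\Delta_B(S_i)$ equals $|a/q_i+y|$ with $a\in\Z^d$, $|a|\le2q_i$ and $|y|\le q_i^{-2}/10$. Therefore $\|q_i^2t^2\|\le0.41$. For any bounded measurable $E$, the measure of $\{u\in E:\|q_i^2u\|\le0.41\}$ tends to $0.82|E|$. Taking $E=\{t^2:t\in\Delta_B(S)\}$ gives $|\Delta_B(S)|=0$.

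\medskip
So it is not enough that each stage retains a positive proportion of the distances. We use the following criterion, in which $e_1,\dots,e_d$ is the standard basis.

\begin{lemma} Let $r_i=q_i^{-2+o(1)}$ and $1\le\lambda<2$. Let $\Omega$ be either a non-empty open cone with vertex $0$ or a neighbourhood of $2e_1$. Suppose that for each large $i$ there is a set $E_i\subset\R$, with $|E_i|\le q_i^{-3}$, having this property: whenever $x\in\Omega$, $1/q_i\le|x|\le3$ and $|x|_K\notin E_i$, some $x'$ satisfies
\[
|x'|_K=|x|_K,\qquad|x'-x|\le q_i^{-3},\qquad{\rm dist}(x',q_{i+1}^{-1}\Z^d)\le\lambda r_{i+1}.
\]
Then $|\Delta_K(S)|>0$.
\end{lemma}
{\bf Proof} Fix a large $n$. If $\Omega$ is a cone, fix a unit vector $y\in\Omega$, let $u_n$ be a point of $q_n^{-1}\Z^d$ nearest to $r_{n-1}y/2$, and let $v_n=0$. Otherwise let $u_n=-v_n$ be a point of that lattice nearest to $(1-r_{n-1}/2)e_1$. The points $0,\pm e_1$ are centres at every stage, so the balls of radius $r_n$ about $u_n$ and $v_n$ lie in $B\cap S_1\cap\dots\cap S_n$. Put $z_n=u_n-v_n$. All $x$ within $2r_n$ of $z_n$ lie in $\Omega$ and satisfy $1/q_n\le|x|\le3$.

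The $K$-norms of the points within $r_n$ of $z_n$ fill an interval of length $\approx r_n$, while $\sum_{i\ge n}|E_i|=o(r_n)$. It therefore suffices to show that each $t$ in this interval, outside $\bigcup_{i\ge n}E_i$, belongs to $\Delta_K(S)$.

Start with $x_n$ of norm $t$, within $r_n$ of $z_n$, and apply the hypothesis repeatedly. This gives points $x_i$ of norm $t$, all within $2r_n$ of $z_n$, and points $z_i\in q_i^{-1}\Z^d$ with
\[
|x_i-z_i|\le\lambda r_i,\qquad|z_{i+1}-z_i|\le(\lambda+o(1))r_i .
\]
Let $u_{i+1}$ be a point of $q_{i+1}^{-1}\Z^d$ nearest to $u_i+(z_{i+1}-z_i)/2$, and let $v_{i+1}=u_{i+1}-z_{i+1}$. Both centres move by at most $(\lambda/2+o(1))r_i$. So the balls of radius $r_i$ about the $u_i$ are nested, as are those about the $v_i$. Their limits $u,v$ lie in $S$, and $|u-v|_K=t$. $\Box$

\medskip\noindent{\bf Proof of Theorem 1(iii)} The argument works for all $d\ge3$. Since $S$ increases with the radii, it is enough to treat $r_i=q_{i-1}^Cq_i^{-2}$ for large $i$. Choose $\phi\le0$ outside $B$. For example, normalize $(1-|x|^2)\phi_0(C'x)$, where $\phi_0$ is the function of Section 4 and $C'$ is large.

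Write $p=q_i$. Cover $\partial K$ by $p^{O(1)}$ caps of diameter $p^{-4}$. On each, take a bump $w\ge0$ with $\int w\,d\sigma=1$ and $\|w\|_{C^N}\le p^{O(1)}$. By Theorem 2 we may apply Lemma 1 with $\delta=q_{i+1}r_{i+1}$ at all dyadic scales $q_{i+1}/p\lesssim q\lesssim q_{i+1}$. Here $\kappa=q\delta\gtrsim p^{C-1}$. If $C$ is large, Chebyshev's inequality shows that $\nu(t)>0$ for all caps at once, for all $t$ in this range outside a set of measure $q_{i+1}p^{-3}$.

If $\nu(t)>0$, the cap contains a point $y$ with $\|ty\|\le\delta$. Given $x$, take $t=q_{i+1}|x|_K$ and a cap containing $x/|x|_K$. Then $x'=|x|_Ky$ is as required in Lemma 2, with $\lambda=1$ and $\Omega=\R^d\setminus\{0\}$. $\Box$

\subsection*{6. The exact endpoint}

To prove Theorem 1(ii) we may restrict to a coordinate subspace and shrink the radii. So let $d=4$ and $r_i=q_i^{-2}$. The function $f=|\cdot|_K^2$ has positive definite Hessian away from $0$. After dilating $K$ and permuting coordinates, $f(e_1)=\max_jf(e_j)=1$. For a ball $U$, the notation $\rho U$ means the concentric dilate.

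\begin{proposition} Let $U$ be a ball with centre $z$ and radius $X$, where $q=|z|\to\infty$, $X=o(q)$ and $X=q^{1-o(1)}$. In each of the following cases, all $t\in f(U)$ outside a set of measure $O(q^{2-c})$ lie within $\tau$ of $f(\Z^4\cap2U)$, with $c>0$ absolute.
\begin{enumerate}
\item[(a)] $K$ is not an ellipsoid, $z$ lies in a suitable open cone $\Omega=\Omega(K)$, and $\tau=q^{-0.01}$.
\item[(b)] $K$ is an ellipsoid and $\tau=7.95$.
\end{enumerate}
\end{proposition}

\noindent{\bf Proof of Theorem 1(ii)} In case (b), let $\Omega$ be a neighbourhood of $2e_1$ on which $\partial_1f>3.99$; note that $\partial_1f(2e_1)=4$. Cover $\{x\in\Omega:1/q_i\le|x|\le3\}$ by $O(q_i^{12})$ balls of radius $q_i^{-3}/4$ centred in this set. Multiply them by $q_{i+1}$ and apply the proposition. The numbers $\sqrt t/q_{i+1}$, with $t$ exceptional, form a set $E_i$ of measure at most $q_{i+1}^{-c+o(1)}\le q_i^{-3}$.

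Put $\lambda=1.995$. Moving a point of $2U$ by $\lambda/q_{i+1}$ can raise or lower $f$ by $\gtrsim1/q_i$ in case (a), and by at least $7.96-o(1)$ in case (b). Both amounts exceed $\tau$. So the lattice point given by the proposition can be moved onto the level set $f=t$, and Lemma 2 applies. $\Box$

\medskip
We turn to the proposition. Let $w(x)=w_0((x-z)/X)$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $\frac32U$ and supported in $2U$. Let $\psi$ be a smooth even function of integral $1$, positive on $(-1,1)$ and zero elsewhere. Put $\eps=\min(\tau,1)$ and $R=Cq$ with $C$ large, and set
\[
\Psi=\eps^{-1}\psi(\cdot/\eps)-R^{-1}\psi(\cdot/R),\qquad g(t)=\sum_aw(a)\Psi(t-f(a)).
\]
If $t\in f(U)$, then $\gtrsim X^3$ lattice points of $\frac32U$ satisfy $|f(a)-t|\le R/2$. For exceptional $t$ this gives $|g(t)|\gtrsim X^3/q=q^{2-o(1)}$. So the proposition holds whenever
\begin{equation}\label{goal}
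\int g^2\lesssim q^{6-2c}.
\end{equation}

\subsubsection*{Non-ellipsoidal case}

For a unit vector $h_0$, the cone $\Sigma=\{x\ne0:h_0\cdot\nabla f(x)=0\}$ is the graph over $h_0^\perp\setminus\{0\}$ of a smooth odd function $\varphi$, homogeneous of degree one. It meets $\partial K$ in the shadow boundary for the direction $h_0$. By Blaschke's theorem \cite[Section 12]{Gr}, a convex body in dimension at least three whose shadow boundaries all lie in hyperplanes is an ellipsoid. So we can choose $h_0$ with $\varphi$ non-linear.

Expand $\varphi=\sum_{l\ {\rm odd}}\varphi_l$ in spherical harmonics on $S^2$. The Hessian of $\varphi$ in the directions tangent to $S^2$ is $\nabla_{S^2}^2\varphi+\varphi I$. Integration by parts gives Minkowski's identity
\[
\int_{S^2}\det(\nabla_{S^2}^2\varphi+\varphi I)=\int_{S^2}\Big(\varphi^2-\frac12|\nabla_{S^2}\varphi|^2\Big)=\sum_l\Big(1-\frac{l(l+1)}2\Big)\int\varphi_l^2<0.
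\]
Thus $\Sigma$ has two non-zero principal curvatures at some unit vector $x_0\in\Sigma$. A symmetric matrix of rank two has a non-zero principal $2\times2$ minor. So, after relabelling coordinates, $\Sigma$ is near $x_0$ a graph $x_4=\gamma(x_1,x_2,x_3)$ whose Hessian in $(x_1,x_2)$ is non-singular. Let $\Omega$ be a sufficiently narrow cone about $x_0$.

Write $\lessapprox$ for inequalities up to a factor $q^{o(1)}$, and set
\[
H=q^{0.48},\qquad L=q^{0.28},\qquad T=q^{0.04}.
\]
We use van der Corput's differencing. Let ${\cal B}$ consist of the $h\in\Z^4$ with $|h|\le H$ which lie within $L$ of the plane spanned by $h_0$ and $x_0$. Then $\#{\cal B}\approx H^2L^2$, and
\[
g(t)=\frac1{\#{\cal B}}\sum_a\sum_{h\in{\cal B}}w(a+h)\Psi(t-f(a+h)).
\]
For each $t$, only $O(q^3H)$ points $a$ contribute. By Cauchy--Schwarz,
\begin{equation}\label{vdc}
\int g^2\lesssim\frac{q^3}{HL^2}\sum_{h\in{\cal B}-{\cal B}}|{\cal C}(h)|,\qquad{\cal C}(h)=\sum_aw(a)w(a+h)\Phi(G_h(a)).
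\end{equation}
Here $G_h=f(\cdot+h)-f$ and $\Phi=\Psi*\Psi$. Note that
\[
\int\Phi=0,\qquad\int|\Phi|\le4,\qquad|\Phi|\lesssim\eps^{-1}1_{[-2,2]}+q^{-1}1_{[-2R,2R]}.
\]
We show that the sum over $h$ in (\ref{vdc}) is $\lessapprox q^{4.025}$. Since $HL^2=q^{1.04}$, this gives (\ref{goal}). The term $h=0$ is $O(q^{4.01})$. Let $C_1$ be a large constant.

\medskip
{\bf 1.} Suppose that $|h|>C_1L$ and ${\cal C}(h)\ne0$. Then $h/|h|$ is close to the plane of $h_0,x_0$ and almost orthogonal to $\nabla f(x_0)$. Hence it is close to $\pm h_0$, and $G_h(qx)/(q|h|)$ is close to $\pm h_0\cdot\nabla f(x)$ near $x_0$, together with its derivatives. So $|\partial_4G_h|\approx|h|$ on $2U$. Moreover, for $|u|\le2R$, the surfaces $G_h(qx)=u$ are graphs $x_4=\gamma_u(x')$ close to that of $\gamma$.

Apply Poisson summation in $a_4$ and change the variable of integration to $u=G_h$:
\[
{\cal C}(h)=\sum_{k\in\Z}\int\Phi(u)\sum_{a'\in\Z^3}V(a'/q,u)\,e\big(-kq\gamma_u(a'/q)\big)\,du .
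\]
Here $V(x',u)$ is the value of $w(\cdot)w(\cdot+h)/|\partial_4G_h|$ at $q(x',\gamma_u(x'))$. It satisfies $|\partial_{x'}^\alpha V|\lessapprox|h|^{-1}$ and $|\partial_uV|\lessapprox q^{-1}|h|^{-2}$.

As $\int\Phi=0$, the term $k=0$ is $\lessapprox q^3|h|^{-2}$. The terms with $|k|>|h|q^{1/80}$ are negligible by integration by parts in the original variable, since each derivative costs $O(|h|/\eps)$. For the remaining $k$, apply Poisson summation in $(a_1,a_2)$. By stationary phase, $O(k^2)$ frequencies contribute $\lessapprox|h|^{-1}q^2/(q|k|)$ each, and the others are non-stationary. Including the sum over $a_3$, the $k$th term is $\lessapprox q^2|k|/|h|$. Thus
\[
|{\cal C}(h)|\lessapprox q^3L^{-2}+q^{2.025}H .
\]
There are $O(H^2L^2)$ values of $h$, so their total is $\lessapprox q^{4.025}$.

\medskip
{\bf 2.} Suppose that $0<|h|\le C_1L$. On $2U$ we have $\nabla G_h=(\nabla^2f(z)+o(1))h$. So $|G_h(a)|\le2R$ for $O(q^4/|h|)$ points $a$, and the second term in the bound for $|\Phi|$ contributes $O(q^3L^3)=O(q^4)$ in all. It remains to show that $|G_h(a)|\le2$ has $O(q^4)$ solutions $(a,h)$ with $a\in2U$.

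For fixed $h$, the solutions lie within $O(1)$ of a Lipschitz graph. So $O((q/T)^3)$ of them are at distance more than $T$ from all the others. These account for $O(L^4q^3T^{-3})=O(q^4)$ pairs.

For any other solution $a$, there is a solution $a+v$ with $0<|v|\le T$. By Taylor's formula and the identity $\nabla f(a)=\nabla^2f(a)a$,
\[
|v\cdot\nabla^2f(a)h|\lesssim1,\qquad|a\cdot\nabla^2f(a)h|\lesssim L^2 .
\]
Fix $v$, and cover $2U$ by $O(L^4)$ cubes from a grid of side $q/L$. If $a$ is in the cube with centre $y$, then $\nabla^2f(y)h$ lies within $O(1)$ of both $v^\perp$ and $y^\perp$. This leaves $O(L^2\min(L,1/\sin\angle(v,y)))$ choices of $h$, which sums to $O(L^6)$ over the cubes. Each cube and each $h$ allow $O((q/L)^3)$ points $a$. Summing over $v$ gives $O(T^4L^3q^3)=O(q^4)$ pairs. This proves case (a). $\Box$

\subsubsection*{Ellipsoidal case}

Remark R2 shows that some arithmetic must enter here. We need two lemmas. The first is Weyl's inequality, with Davenport's lattice argument \cite{Da} and a gap argument in the manner of Bentkus and G\"otze \cite{BG,Go}.

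\begin{lemma} Let $f(x)=\frac12x\cdot Ax$, where $A$ is symmetric with eigenvalues $\approx1$. Let $W(\theta)=\sum_aw(a)e(\theta f(a))$ and, for $T\ge1$, let $\Theta_T=\{\theta:|W(\theta)|\ge X^4T^{-2}\}$.
\begin{enumerate}
\item[(i)] On any unit interval $I$, $\int_I|W|^2\lesssim X^6$ and $\int_{I\setminus\Theta_T}|W|^2\lesssim X^6T^{-2}$.
\item[(ii)] If $T\le X^{1/5}$ and $\theta\in\Theta_T$, there is a positive integer $b\lesssim T^{40}$ such that the coefficients of $b\theta f$ are within $O(T^{40}X^{-2})$ of integers.
\end{enumerate}
\end{lemma}
{\bf Proof} Since $|W|\lesssim X^4$, part (i) follows by dyadic summation from
\begin{equation}\label{level}
|I\cap\Theta_T|\lesssim T^2X^{-2}.
\end{equation}
In proving this we may assume that $T/X$ is small. Let $N$ be the number of points of length at most $1/4$ in the lattice
\[
\Lambda=\{(h/X,\,X(\theta Ah-k)):h,k\in\Z^4\}\subset\R^8 .
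\]
Any set of diameter $1/4$ contains at most $N$ points of $\Lambda$. So squaring and applying Poisson summation gives
\[
|W(\theta)|^2\lesssim X^4\sum_{|h|\le4X}\sum_k(1+X|\theta Ah-k|)^{-5}\lesssim X^4N .
\]
For $\theta\in\Theta_T$, therefore, $N\gtrsim(X/T)^4$. The standard symplectic form takes integer values on $\Lambda$, so it vanishes on any two of our $N$ points. They thus span at most four dimensions, and two of them are within $O(T/X)$. Their difference gives $h$ with
\[
0<|h|\lesssim T,\qquad\|\theta Ah\|\lesssim TX^{-2}.
\]
Sort the $\theta$ by the dyadic size $\rho\lesssim T$ of $h$, and by which of $O(1)$ narrow cones contains $h$. If $\theta,\theta'$ are in one class, with vectors $h,h'$, then $h\cdot Ah'\approx\rho^2$. By the symmetry of $A$, also $\|(\theta-\theta')h\cdot Ah'\|\lesssim\rho TX^{-2}$. So either $|\theta-\theta'|\gtrsim\rho^{-2}$ or $|\theta-\theta'|\lesssim T/(\rho X^2)$. The class therefore has measure $O(\rho TX^{-2})$ in $I$. Summing over the classes proves (\ref{level}).

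For (ii), fix $i,j$. Some line parallel to $e_j$ contains $\gtrsim X/T^4$ of the $N$ vectors $h$. Taking differences and projecting, we get as many points $(n/X,X(n\theta A_{ij}-k_i))$ in the disc of radius $1/2$. Their pairwise determinants are integers, so they are collinear, and two are within $O(T^4/X)$. Thus $\|n\theta A_{ij}\|\lesssim T^4X^{-2}$ for some $0<n\lesssim T^4$. Let $b$ be twice the product of these integers over the ten pairs $i\le j$. $\Box$

\medskip
Now let $Q=\frac12x\cdot Ax$ be a positive definite quaternary form with coprime integer coefficients, and let $D=\det A$. Call an integer $n$ {\em admissible} if
\begin{itemize}
\item for each odd prime $p\mid D$, the congruence $Q(x)\equiv n\pmod p$ has a solution with $Ax\not\equiv0\pmod p$;
\item the congruence $Q(x)\equiv n\pmod8$ has a solution with $Ax\not\equiv0\pmod4$.
\end{itemize}

\begin{lemma} Every real $t$ is within $\ell=3.97D^{1/4}$ of an admissible integer.
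\end{lemma}
{\bf Proof} We use the P\'olya--Vinogradov completion method. Let $D_p$ be the largest power of $p$ dividing $D$.

{\bf 1.} The condition at $2$ holds on a whole residue class modulo some power of two $m\le2^{5/4}D_2^{1/4}$. Indeed, if some $y\cdot Ax$ is odd, the vectors $x+2ky$, $0\le k\le3$, give $m=2$. Otherwise $16\mid D$ and $Q$ is linear modulo $2$. If some $y$ has $Q(y)$ even and $Ay\not\equiv0\pmod4$, choose $x$ with $y\cdot Ax\equiv2\pmod4$; then $x$ and $x+2y$ give $m=4$. If there is no such $y$, then $A/2$ has rank at most one modulo $2$, so $2^7\mid D$. In that case any $x$ with $Q(x)$ odd gives $m=8$.

{\bf 2.} For odd $p\mid D$, let $\rho\in\{1,2,3\}$ be the rank of $A$ modulo $p$, so that $D_p\ge p^{4-\rho}$. The condition at $p$ holds for all residues if $\rho=3$, and for all non-zero residues if $\rho=2$. If $\rho=1$, it holds for the non-zero residues of one quadratic character. Let $\gamma_p\le1$ be the largest modulus of a non-trivial Fourier coefficient of the uniform probability measure on this set, and put $c_p=1+(p-1)\gamma_p$.

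For $\rho=3,2$ we have $c_p=1,2$ respectively. For $\rho=1$, the value of the Gauss sum gives $c_p=2+\sqrt p$ if $p\equiv1\pmod4$, and $c_p=1+\sqrt{p+1}$ otherwise. So $c_pD_p^{-1/4}$ is at most $3^{1/4}$ for $p=3$, at most $(2+\sqrt5)5^{-3/4}$ for $p=5$, and at most $1$ for $p\ge7$. Consequently
\[
m\prod_pc_p\le2^{5/4}\,3^{1/4}\,(2+\sqrt5)\,5^{-3/4}D^{1/4}<3.966\,D^{1/4}<\ell .
\]

{\bf 3.} Let $N=m\prod p$. Let $\mu$ be the product, on $\Z/N\Z$, of these measures and the point mass at our class modulo $m$. Then
\[
|\hat\mu(j)|\le\prod_p\big(\gamma_p+(1-\gamma_p)1_{p\mid j}\big).
\]
With $F(x)=(\sin\pi x/\pi x)^2$, Poisson summation gives both $\sum_{j\ne0}F(jx)\le1/x$ for $x>0$, and
\[
\frac N\ell\sum_{n\in\Z}\mu(n)\Big(1-\frac{|n-t|}\ell\Big)_+\ge1-\sum_{j\ne0}|\hat\mu(j)|F(j\ell/N).
\]
Expanding the product, we see that the right side is at least $1-m\ell^{-1}\prod c_p>0$. $\Box$

\medskip\noindent{\bf Proof of Proposition 1(b)} Let $T=q^\eta$, with $\eta$ a small absolute constant.

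{\bf 1.} We have $\int g^2=\int|W|^2|\hat\Psi|^2$ and $|\hat\Psi(\theta)|\lesssim\min(q|\theta|,(1+|\theta|)^{-2})$. If the symmetric set $\Theta_T$ misses $[q^{-3/2},T]$, then Lemma 3(i) gives $\int g^2\lesssim q^6(q^{-1}+T^{-2})$, which is (\ref{goal}).

Otherwise apply Lemma 3(ii) to some $\theta\in\Theta_T\cap[q^{-3/2},T]$. The coefficient of $x_1^2$ in $b\theta f$ is $b\theta\ge q^{-3/2}$, so the integer close to it is not zero. Removing common factors, we obtain a form $Q$ with coprime integer coefficients such that, coefficient by coefficient,
\[
Mf=Q+O(T^{40}X^{-2}),\qquad1\le M=Q(e_1)\lesssim T^{41}.
\]
Then $Q$ is positive definite and $Q(e_j)\le M$ for all $j$. By Hadamard's inequality, $D\le(2M)^4$.

Cover $U$ by $q^{O(\eta)}$ balls $U'$ of radius $Y=q^{1-41\eta}$ centred in $U$. On $2U'$ we have $f=Q/M+t_0+o(1)$, with $t_0$ constant. For $t\in f(U')$, Lemma 4 gives an admissible $n$ within $7.94M$ of $M(t-t_0)$, and this $n$ lies in $Q(\frac54U')$. If $n=Q(a)$ with $a\in\Z^4\cap2U'$, then $|f(a)-t|<7.95$. Each $n$ serves a set of $t$ of measure at most $16$. So it suffices to represent in this way all but $O(q^{2-1/500})$ of the admissible $n\in Q(\frac54U')$.

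{\bf 2.} We use the Hardy--Littlewood method, as in \cite{Da}. Let $w'$ be the cutoff for $U'$ and $W'(\theta)=\sum w'(a)e(\theta Q(a))$. The weighted number of representations of $n$ is $\int_0^1W'(\theta)e(-n\theta)d\theta$. Take as major arcs $|\theta-j/b|\le q^{-19/10}$, with $b\le q^{1/10}$ and $(j,b)=1$.

Apply Lemma 3 to $Q/M$ at the point $M\theta$, with $Y$ and $q^{1/500}$ in place of $X$ and $T$. For small $\eta$, part (ii), applied to the coefficient of $x_1^2$, shows that $|W'|<Y^4q^{-1/250}$ on the minor arcs. By part (i), the integral of $|W'|^2$ over them is $O(q^{6-1/250})$. By Parseval's identity, they contribute at most $q^{2-1/1000}$ for all but $O(q^{2-1/500})$ integers $n$.

{\bf 3.} On a major arc, Poisson summation in residue classes gives
\[
W'(j/b+\beta)=G(j/b)\int w'e(\beta Q)\,dx+O(q^{-10}),\qquad G(j/b)=b^{-4}\!\!\sum_{x\bmod b}\!e(jQ(x)/b).
\]
The integral is negligible for $|\beta|>q^{-19/10}$, by integration by parts. So the major arcs contribute $J(n)\sum_{b\le q^{1/10}}A_b(n)+O(1)$, where
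\[
J(n)=\int_{Q=n}\frac{w'}{|\nabla Q|}\gtrsim\frac{Y^3}{Mq},\qquad A_b(n)=\sum_{\substack{j\bmod b\\(j,b)=1}}G(j/b)e(-jn/b).
\]
The function $b\mapsto A_b(n)$ is multiplicative. Squaring gives $|G(j/b)|\le D^{1/2}b^{-2}$, so $|A_b|\le D^{1/2}/b$. For $(b,2D)=1$ we have $G(j/b)=(\frac Db)b^{-2}$. Then $b^2A_b$ is a Ramanujan sum up to sign, and $|A_b|\le(b,n)b^{-2}$. It follows that
\[
\sum_bb^{1/2}|A_b|\le D^{1/2}\prod_{p\mid2D}(1-p^{-1/2})^{-1}\sum_b(b,n)b^{-3/2}\le q^{O(\eta)}.
\]
Thus completing the series $\sum A_b$ costs at most $q^{-1/20+O(\eta)}$.

The complete series is the product of the $p$-adic densities of solutions of $Q=n$. For $p\nmid2D$, the Ramanujan sums show that the density is at least $1-p^{-2}$ if $p\nmid n$, and at least $1-p^{-1}$ if $p\mid n$. For $p\mid2D$ and admissible $n$, it is at least $p^{-9}$ by Hensel's lemma. The product is therefore at least $q^{-O(\eta)}$, and the major arcs contribute at least $q^{2-O(\eta)}$. For small $\eta$ this exceeds the bound of step 2. The proposition follows, and with it Theorem 1. $\Box$

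\end{document}
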